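\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\g}{\mathfrak g}
\newcommand{\TT}{\mathbb T^K_\lambda}
\newcommand{\bb}{\mathbf b}
\newcommand{\hh}{\mathbf h}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[A short proof of Yamaguchi's limit formula]
{A short proof of Yamaguchi's limit formula for the non-acyclic Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaguchi proved that the non-acyclic Reidemeister torsion of a knot has a limit at the reducible character given by a simple root of the Alexander polynomial, and that up to sign this limit is the square of a derivative of the abelian torsion. We give a short proof. We write the torsion as a polynomial in traces divided by $4-I_\mu^2$, where $I_\mu$ is the trace of the meridian, and we evaluate this expression at a diagonal representation. No deformation theory is needed. The proof also determines the sign and applies to multiple roots.
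\end{abstract}

\maketitle

\section{Introduction}

Two kinds of Reidemeister torsion live on the $\SL$-character variety of a knot $K$ in a homology three sphere. On abelian characters the torsion is the function $\Delta_K(e^{2z})/(e^z-e^{-z})$, where $\Delta_K$ is the Alexander polynomial, see Milnor~\cite{Milnor} and Turaev~\cite{Turaev}. On those irreducible characters which are called {\it $\lambda$-regular} there is the {\it non-acyclic} torsion $\TT$, see Porti~\cite{Porti} and Dubois~\cite{Dubois}. The abelian and the non-abelian characters meet at the {\it bifurcation points}, which correspond to the roots of $\Delta_K$.

Dubois and Kashaev~\cite{DK} conjectured that, at a simple root, the limit of $\TT$ is given by the square of half the derivative of the abelian torsion. Yamaguchi~\cite{Y1} proved this up to sign, assuming that the trace of the longitude is not constant near the bifurcation point. The aim of this paper is to give a simpler proof of his theorem (Theorem~\ref{thm:main}).

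The proof in \cite{Y1} has three stages. First, $\lambda$-regular representations approaching a reducible non-abelian one are obtained from the deformation theorem of Heusener, Porti and Su\'arez~\cite{HPS} and a criterion of Porti~\cite{Porti}. Second, $\TT$ is written as the derivative at $t=1$ of a twisted Alexander invariant. This is the main theorem of another paper of Yamaguchi~\cite{Y2}, and it rests on an acyclicity result and on the sign-refined multiplicativity of torsion (see also Dubois and Yamaguchi~\cite{DY}). Third, the invariant is computed at the reducible non-abelian representation and two limits are interchanged.

We show instead that there is a polynomial $Q$ in the trace functions with the following property. An irreducible character with $I_\mu^2\neq4$ is $\lambda$-regular exactly when $Q\ne0$, and then
\[
\TT=\frac{Q}{4-I_\mu^2}.
\]
Both assertions come from writing out the definition of torsion with two choices of auxiliary vectors. One evaluation of $Q$ at a diagonal representation then gives both the limit and the $\lambda$-regularity of the nearby irreducible characters. We never deform a representation or lift a convergent family of characters, and we use neither the acyclicity result nor multiplicativity. Apart from the definitions of the invariants, the tools are Poincar\'e duality and linear algebra. We find in addition that the sign is $+1$ in the conventions of \cite{Y1}, and that the formula remains true at multiple roots.

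Several ingredients come from earlier work. The use of the variable $t$, the identity \eqref{eq:key} and the factorization \eqref{eq:factor} are due to Yamaguchi~\cite{Y1,Y2}. For $\lambda$-regular representations the formula above is a form of his derivative formula, which we prove here from the definition. The determinant from which $Q$ is built is the numerator of the invariant of Wada~\cite{Wada}, interpreted as a torsion by Kitano~\cite{Kitano} and by Kirk and Livingston~\cite{KL}. For two-dimensional coefficients, Kim and Morifuji~\cite{KM} and Dunfield, Friedl and Jackson~\cite{DFJ} treat this invariant as a regular function of the character. Expressing determinants by traces is a classical device of invariant theory, see Procesi~\cite{Procesi}. The zeros and poles of the non-acyclic torsion on a curve of characters are studied in B\'enard~\cite{Benard}.

Section~\ref{sec:prelim} fixes the definitions and the signs. The theorem is stated in Subsection~\ref{sec:statement} and proved in Subsection~\ref{sec:proof}. In Section~\ref{sec:generators} we read off from the proof what happens to the reference generators at a bifurcation point.

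\section{Preliminaries}\label{sec:prelim}

\subsection{Review on characters}

Let $M_K$ be the exterior of a knot $K$ in an integral homology three sphere, and put $\pi=\pi_1(M_K)$. The meridian $\mu$ and the preferred longitude $\lambda$ have intersection number $+1$ on the oriented torus $T=\partial M_K$. Let $\alpha\colon\pi\to\Z$ be the abelianization, with $\alpha(\mu)=1$ and $\alpha(\lambda)=0$. We normalize $\Delta_K$ by $\Delta_K(t^{-1})=\Delta_K(t)$ and $\Delta_K(1)=1$.

The characters $\chi_\rho=\Tr\circ\rho$ of the representations $\rho\colon\pi\to\SL$ form the character variety $X(M_K)$. All we use about its topology is that the trace functions $I_\gamma(\chi)=\chi(\gamma)$ are continuous. We write $X^{nab}(M_K)$ for the set of characters of non-abelian representations. Let $\chi_z$ be the character of the diagonal representation
\[
\varphi_z(\gamma)=\mathrm{diag}\bigl(e^{\alpha(\gamma)z},\,e^{-\alpha(\gamma)z}\bigr),\qquad z\in\C .
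\]
Every reducible character is some $\chi_z$, and so it satisfies $I_\lambda=2$.

We call $\chi_{z_0}$ a {\it bifurcation point} if $\Delta_K(e^{2z_0})=0$. These are exactly the abelian characters lying in $X^{nab}(M_K)$ (Burde~\cite{Burde}, de Rham~\cite{deRham}; see also \cite{HPS}), although we do not need this fact. Since $\Delta_K(1)=1$, we have at a bifurcation point
\begin{equation}\label{eq:den}
4-I_\mu^2=-(e^{z_0}-e^{-z_0})^2\neq0 .
\end{equation}

\subsection{Review on the twisted chain complex}

Collapse $M_K$ to a two-dimensional spine, contract a maximal tree, and add an edge representing $\mu$ by an elementary expansion. The result is a complex $W$, simple homotopy equivalent to $M_K$ and so of Euler characteristic zero. It has one vertex $p$, edges $x_1,\dots,x_n,x_{n+1}=\mu$, and faces $r_1,\dots,r_n$. In the universal cover,
\[
\partial\tilde x_j=(x_j-1)\tilde p,\qquad
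\partial\tilde r_i=\sum_{j=1}^{n+1}J_{ij}\,\tilde x_j\qquad(J_{ij}\in\Z[\pi]).
\]
Let $J$ be the square matrix $(J_{ij})_{1\le i,j\le n}$. Its image $J(t)$ under $\gamma\mapsto t^{\alpha(\gamma)}$ is the Alexander matrix without the column of the meridian, so $\det J(t)=\pm t^k\Delta_K(t)$ for some $k$. We choose the lift and the orientation of $r_1$ so that
\begin{equation}\label{eq:alex}
\det J(t)=\Delta_K(t).
\end{equation}
Give $T$ the cell structure with one face, attached along $\mu\lambda\mu^{-1}\lambda^{-1}$. A cellular approximation of $T\subset M_K\to W$ sends its lifted cells to chains $\tilde\mu,\tilde\lambda,\widetilde T$ of $\widetilde W$ with
\begin{equation}\label{eq:torus}
\partial\widetilde T=(\mu-1)\tilde\lambda-(\lambda-1)\tilde\mu,\qquad
\partial\tilde\lambda=(\lambda-1)\tilde p .
\end{equation}

Given a representation $\rho$ and a number $t\in\C^*$, let $\pi$ act on $\g=\mathfrak{sl}_2(\C)$ from the right by $\xi\cdot\gamma=t^{\alpha(\gamma)}\rho(\gamma)^{-1}\xi\rho(\gamma)$. We fix a basis of $\g$ and write its elements as rows. Then $\xi\cdot\gamma=\xi\,\Phi(\gamma)$ for a ring homomorphism $\Phi\colon\Z[\pi]\to M_3(\C)$. If $s^{\pm1}$ are the eigenvalues of $\rho(\gamma)$, those of $\Phi(\gamma)$ are $t^{\alpha(\gamma)}$ times $s^2,1,s^{-2}$. Hence
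\begin{equation}\label{eq:trace}
\Tr\Phi(\gamma)=t^{\alpha(\gamma)}(I_\gamma^2-1),\qquad
\det\Phi(\mu-1)=(t-1)\bigl(t^2-(I_\mu^2-2)t+1\bigr).
\end{equation}
The twisted chain complex $\g\otimes_{\Z[\pi]}C_*(\widetilde W)$, with its standard basis ordered cell by cell, is
\[
C_*(\rho,t)\colon\qquad
C_2=\C^{3n}\xrightarrow{\ d\ }C_1=\C^{3n+3}\xrightarrow{\ d\ }C_0=\C^3 .
\]
The entries of $d$ are Laurent polynomials in $t$. For $t=1$ the homology of this complex is denoted by $H_*(M_K;\g_\rho)$.

\subsection{Review on the non-acyclic Reidemeister torsion}

Let $C_2\to C_1\to C_0$ be a based complex, and let square brackets denote the determinant of a list of vectors. Take cycles $\hh_i$ representing a basis of $H_i$, and lists $\bb_i$ in $C_i$ such that $d\bb_i$ is a basis of $dC_i$. The sign-determined torsion is
\begin{equation}\label{eq:tor}
\Tor=(-1)^{N}\frac{[d\bb_2,\hh_1,\bb_1]}{[\hh_2,\bb_2]\,[d\bb_1,\hh_0]},\qquad
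N=\sum_{k=0}^2\Bigl(\sum_{i\le k}\dim C_i\Bigr)\Bigl(\sum_{i\le k}\dim H_i\Bigr).
\end{equation}
It is independent of the choice of $\bb_1$ and $\bb_2$, see Turaev~\cite{Turaev}.

By \eqref{eq:den}, we only have to consider representations $\rho$ with $I_\mu^2\ne4$. For these, $P=\rho(\mu)-\rho(\mu)^{-1}$ spans the elements of $\g$ commuting with $\rho(\mu)$, and $P$ also commutes with $\rho(\lambda)$. The {\it reference generators} are the classes
\[
h_{(1)}\in H_1(M_K;\g_\rho)\ \text{ of }\ P\otimes\tilde\lambda,\qquad
h_{(2)}\in H_2(M_K;\g_\rho)\ \text{ of }\ P\otimes\widetilde T .
\]
Such a $\rho$ is {\it $\lambda$-regular} if it is irreducible, $\dim H_1(M_K;\g_\rho)=1$, and the map $H_1(\lambda;\g_\rho)\to H_1(M_K;\g_\rho)$ is onto. This map factors through $H_1(T;\g_\rho)$. The two eigenlines of $\mu$ other than $\C P$ are non-trivial rank one local systems on $T$, hence acyclic, so the image of the map is $\C h_{(1)}$. Thus {\it an irreducible $\rho$ is $\lambda$-regular if and only if $h_{(1)}$ is a basis of $H_1(M_K;\g_\rho)$}.

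When $h_{(1)},h_{(2)}$ form a basis of $H_*(M_K;\g_\rho)$, as they do for $\lambda$-regular $\rho$, one sets $\TT(\rho)=\tau_0\Tor C_*(\rho,1)$ with respect to this basis. Here $\tau_0$ is the sign of the torsion of $C_*(W;\R)$ with homology basis $p,\mu$. The product does not depend on the lifts and orientations of the cells and is a simple homotopy invariant, so this is the torsion of $M_K$ considered in \cite{Y1}.

For our complex all the signs cancel. For $C_*(W;\R)$ the number $N$ is odd and the fraction in \eqref{eq:tor} is $\det J(1)=1$, so $\tau_0=-1$. For $C_*(\rho,1)$ we have $N\equiv n \pmod 2$, and moving $\hh_1$ past the $3n-1$ vectors $d\bb_2$ contributes $(-1)^{n-1}$. Therefore
\begin{equation}\label{eq:def}
\TT(\rho)=\frac{[P\otimes\tilde\lambda,\,d\bb_2,\,\bb_1]}{[P\otimes\widetilde T,\,\bb_2]\,[d\bb_1]} .
\end{equation}

\section{The non-acyclic Reidemeister torsion near a bifurcation point}

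\subsection{The limit formula}\label{sec:statement}

The following statement contains the main theorem of Yamaguchi~\cite{Y1}, in which the root is simple, $I_\lambda$ is not constant near $\chi_{z_0}$, and the formula has a sign $\varepsilon\in\{\pm1\}$.

\begin{theorem}\label{thm:main}
Suppose that $\Delta_K(e^{2z_0})=0$.
\begin{enumerate}
\item[(i)] If $\rho_j$ are $\lambda$-regular representations with $\chi_{\rho_j}\to\chi_{z_0}$, then
\begin{equation}\label{eq:main}
\lim_{j\to\infty}\TT(\rho_j)=
\left(\frac12\left.\frac{d}{dz}\left(\frac{\Delta_K(e^{2z})}{e^z-e^{-z}}\right)\right|_{z=z_0}\right)^2 .
\end{equation}
\item[(ii)] If $e^{2z_0}$ is a simple root, every irreducible character close enough to $\chi_{z_0}$ is $\lambda$-regular. If moreover $I_\lambda$ is not constant near $\chi_{z_0}$ on $X^{nab}(M_K)$, then $\chi_{z_0}$ is a limit of $\lambda$-regular characters.
\end{enumerate}
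\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For any representation $\rho$ we put
\[
F(\rho,t)=\det\Phi(J),\qquad
Q(\rho)=\frac12\,\frac{\partial^2F}{\partial t^2}(\rho,1),
\]
where $\Phi(J)$ is the $3n\times3n$ matrix with blocks $\Phi(J_{ij})$.

\begin{lemma}\label{lem:traces}
The function $Q$ is a polynomial in finitely many of the $I_\gamma$. In particular, it is a continuous function on $X(M_K)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:traces}]
By Newton's identities, $F$ is a universal polynomial in the traces of $\Phi(J)^k=\Phi(J^k)$ for $1\le k\le3n$. By \eqref{eq:trace}, each of these traces is a fixed finite linear combination of terms $t^{\alpha(\gamma)}(I_\gamma^2-1)$. Now differentiate twice at $t=1$.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $\rho$ be a non-abelian representation with $I_\mu^2\ne4$. Then $h_{(1)}$ spans $H_1(M_K;\g_\rho)$ if and only if $Q(\rho)\ne0$. In this case $h_{(1)},h_{(2)}$ form a basis of $H_*(M_K;\g_\rho)$, and
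\[
\TT(\rho)=\frac{Q(\rho)}{4-I_\mu^2}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
The centralizer of $P$ in $\SL$ is abelian and $\rho$ is not, so $H^0(M_K;\g_\rho)=0$. Since $\g_\rho$ is self-dual, it follows that $H_0(M_K;\g_\rho)=0$. By Poincar\'e duality we also have $H_3(M_K,T;\g_\rho)=0$. Thus $H_2(T;\g_\rho)$ injects into $H_2(M_K;\g_\rho)$, and $h_{(2)}\neq0$.

Consider the chains $u=P\otimes\widetilde T$ and $v=P\otimes\tilde\lambda$ in $C_*(\rho,t)$. Their coordinates are Laurent polynomials in $t$. As $P\cdot\mu=tP$ and $P\cdot\lambda=P$, Equation \eqref{eq:torus} gives
\begin{equation}\label{eq:key}
du=(t-1)\,v,\qquad dv=0 .
\end{equation}
We have just seen that at $t=1$ the vector $u$ is non-zero and $d\colon C_1\to C_0$ is onto. So we can choose $3n-1$ constant vectors $\bb_2$ in $C_2$ and three constant vectors $\bb_1$ in $C_1$ such that the denominator of
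\[
f(t)=\frac{[v,\,d\bb_2,\,\bb_1]}{[u,\,\bb_2]\,[d\bb_1]}
\]
does not vanish at $t=1$. For $t\ne1$ close to $1$ we have
\begin{equation}\label{eq:twice}
(t-1)f(t)=\frac{[du,\,d\bb_2,\,\bb_1]}{[u,\,\bb_2]\,[d\bb_1]}
=\frac{F(\rho,t)}{\det\Phi(\mu-1)} .
\end{equation}
The first equality is \eqref{eq:key}. In the second, both sides vanish if $d$ is not injective on $C_2$. If it is injective, then $C_*(\rho,t)$ is acyclic by a dimension count, and both sides are its torsion \eqref{eq:tor}. The left side uses the lists $(u,\bb_2)$ and $\bb_1$. The right side uses the standard basis of $C_2$ and the last three standard vectors of $C_1$, which belong to the edge $\mu$.

By \eqref{eq:trace} and \eqref{eq:twice} we have $F(\rho,t)=(t-1)^2\bigl(t^2-(I_\mu^2-2)t+1\bigr)f(t)$, and so
\[
Q(\rho)=(4-I_\mu^2)\,f(1).
\]

Now set $t=1$. The space $Z_1$ of $1$-cycles has dimension $3n$, and $\bb_1$ is a basis of a complement of it. Since $du=0$, the vectors $d\bb_2$ span the boundaries. Hence $f(1)\ne0$ if and only if the $3n$ cycles $v,d\bb_2$ span $Z_1$, that is, if and only if $h_{(1)}$ spans $H_1$. In that case these cycles are linearly independent. Then $h_{(1)}$ and $h_{(2)}$ are bases of $H_1$ and $H_2$, and $f(1)=\TT(\rho)$ by \eqref{eq:def}.
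\end{proof}

It remains to evaluate $Q$ at one point.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $a=e^{2z_0}$. By Lemma~\ref{lem:traces} we may compute $Q(\chi_{z_0})$ from the diagonal representation $\varphi_{z_0}$. For this representation $\Phi$ is the direct sum of the three one-dimensional representations sending $\mu$ to $t$, $at$ and $t/a$. So \eqref{eq:alex} gives
\begin{equation}\label{eq:factor}
F(\varphi_{z_0},t)=\Delta_K(t)\,\Delta_K(at)\,\Delta_K(t/a).
\end{equation}
At $t=1$ the first factor equals $1$. The factors $\Delta_K(at)$ and $\Delta_K(t/a)=\Delta_K(a/t)$ vanish there, with derivatives $a\Delta_K'(a)$ and $-a\Delta_K'(a)$. Hence
\begin{equation}\label{eq:value}
Q(\chi_{z_0})=-\bigl(a\,\Delta_K'(a)\bigr)^2 .
\end{equation}

(i) By \eqref{eq:den}, Proposition~\ref{prop:formula} applies to $\rho_j$ for large $j$. Since $Q$ and $I_\mu$ are continuous,
\[
\lim_{j\to\infty}\TT(\rho_j)=\frac{Q(\chi_{z_0})}{4-I_\mu(\chi_{z_0})^2}
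=\left(\frac{a\,\Delta_K'(a)}{e^{z_0}-e^{-z_0}}\right)^2 .
\]
This is the right side of \eqref{eq:main}, because $\Delta_K(a)=0$.

(ii) If $a$ is a simple root, then $Q$ and $4-I_\mu^2$ are non-zero on a neighbourhood of $\chi_{z_0}$, by \eqref{eq:value} and \eqref{eq:den}. By Proposition~\ref{prop:formula}, every irreducible character in this neighbourhood is $\lambda$-regular. If $I_\lambda$ is not constant near $\chi_{z_0}$, then $\chi_{z_0}$ is a limit of characters with $I_\lambda\ne2$, and such characters are irreducible.
\end{proof}

\begin{remark}
The hypothesis on $I_\lambda$ served only to provide irreducible characters near $\chi_{z_0}$. Heusener, Porti and Su\'arez~\cite[Theorem 1.1]{HPS} show that, for a simple root, a reducible non-abelian representation with character $\chi_{z_0}$ is a limit of irreducible ones. If one is willing to quote this result, the hypothesis can be dropped.
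\end{remark}

\begin{remark}
For the trefoil we have $\Delta_K(t)=t-1+t^{-1}$, and for $z_0=\pi i/6$ the limit \eqref{eq:main} is $(i\sqrt3/i)^2=3$. This agrees with the constant value $1/3$ given in Dubois and Kashaev~\cite{DK}, whose torsion is the inverse of ours.
\end{remark}

\section{On the reference generators at a bifurcation point}\label{sec:generators}

Yamaguchi~\cite[Section 4]{Y1} deduces from the limit formula, under the same hypotheses, that the reference generators remain a basis of the homology at the bifurcation point. Proposition~\ref{prop:formula} does not require irreducibility, so it gives this result directly, together with a converse.

\begin{cor}
Let $\rho$ be a non-abelian representation whose character is a bifurcation point $\chi_{z_0}$. Then $h_{(1)},h_{(2)}$ form a basis of $H_*(M_K;\g_\rho)$ if and only if $e^{2z_0}$ is a simple root of $\Delta_K$. In this case $\TT(\rho)$ equals the right side of \eqref{eq:main}.
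\end{cor}

\begin{proof}
Substitute \eqref{eq:den} and \eqref{eq:value} into Proposition~\ref{prop:formula}.
\end{proof}

\end{document}
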